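# Sharp Limits on the Entanglement and Rabi Oscillations of Two Gravitational Cat States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastopoulos and Hu showed, within two-level and two-mode approximations, that a pair of gravitational cat states (gravcats) displays gravity-induced Rabi oscillations and has an entangled ground state. We determine how large the Rabi frequency and the equilibrium entanglement can be without these approximations. The two bodies have masses $M_A, M_B$, are separated by a gap $d$, and may have any number of particles, any traps and any internal potentials. In the first part we derive a *sharp bound on the Rabi frequency*. In the second part we prove that the *largest logarithmic negativity attainable at temperature $T$* is asymptotic to $\epsilon/[2\ln^2(1/\epsilon)]$, where $\epsilon=4\hbar^2G\sqrt{M_AM_B}/[d^3(k_BT)^2]$ is small. The same formula holds for the robustness of entanglement. The interaction energy may be arbitrarily large compared with $k_BT$. We conclude by comparing these limits with predictions of the qubit model.

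## 1. Introduction

A gravcat is a gravitating body whose state is a superposition of separated positions. Anastopoulos and Hu [1] studied two of them, formed either by single particles or by Bose-Einstein condensates (BECs) in double wells. They found that the Newtonian force exchanges an excitation between the gravcats at a Rabi frequency $\mho$. It also entangles their ground state, which a cold reservoir could prepare. Here we ask how far these effects can be enhanced by changing the bodies and their traps.

### 1.1 Motif: Entanglement from gravity in equilibrium

Most proposals for observing gravity-induced entanglement are dynamical [2]. For these, a general noise threshold [3] and an exact entangling capacity [4] are now known, and BEC versions have been developed [5].

Equilibrium is less well understood. The thermal entanglement of gravcats has been computed in the qubit model of Ref. [1], with the level splitting and $\mho$ taken as independent parameters [6, 7]. For harmonic systems, Gaussian methods apply [8, 9]. General thermal area laws [10] involve the interaction energy divided by $k_BT$, which can be enormous for a large cat. Theorems on the separability of hot Gibbs states [11] concern bounded spin Hamiltonians.

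Two earlier results are closest to ours. Kuwahara and Hatano [12] maximized the thermal entanglement of *two qubits* over their local Hamiltonians, and found a decay as $1/(T\ln T)$. Tang *et al.* [13] proved that the form factor governing the gravitational coupling of two *mechanical oscillators* has supremum $2\pi$. We solve the corresponding problems for arbitrary many-body systems in the continuum. We know of no earlier bound on equilibrium entanglement that is uniform in the traps, the internal interactions and the size of the cat.

### 1.2 This work: Gravcats of arbitrary composition

Consider two bodies on opposite sides of an empty slab of thickness $d$, coupled by the full Newtonian potential. The precise setting is given in Sec. 3.1. With $\beta=1/k_BT$, define

$$\Omega^2=\frac{4G\sqrt{M_AM_B}}{d^3},\qquad \epsilon=(\beta\hbar\Omega)^2,\qquad \ell=\ln(1/\epsilon). \tag{1.1}$$

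We use two measures of entanglement. One is the logarithmic negativity $E_N=\ln\|\rho^{T_B}\|_1$ [14]. For the other, call a bounded Hermitian operator $W$ a *witness* if its expectation in every product state lies in $[0,1]$. Then $\mathcal R=\sup_W(-\mathrm{Tr}\,W\rho)$ is the robustness of entanglement, in its dual form [15]. It vanishes only on separable states.

**Rabi frequency.** *For a resonant transition of frequency $\omega$ from the ground state, with real wave functions,*

$$\mho\,\omega\le\min\left\{\tfrac14\Omega^2,\ \pi G\sqrt{\varrho_A\varrho_B}\right\}. \tag{1.2}$$

*Here $\varrho_A$ and $\varrho_B$ are the maxima of the ground-state mass densities, averaged over balls of radius $d/2$. Neither constant can be lowered.*

**Equilibrium entanglement.** *Let $\rho=e^{-\beta H}/Z$. For $\epsilon<2$,*

$$E_N\le-\tfrac12\ln(1-\epsilon/2). \tag{1.3}$$

*There are absolute constants $C$ and $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$,*

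$$E_N,\ \mathcal R\ \le\ \frac{\epsilon}{2\ell^2}\left(1+C\frac{\ln\ell}{\ell}\right). \tag{1.4}$$

*Conversely, fix any $M_A,M_B,d,T$ with $\epsilon\le\epsilon_0$ and with thermal lengths $\hbar\sqrt{\beta/M_{A,B}}\le d/\ell$. Then there are traps for which*

$$E_N,\ \mathcal R\ \ge\ \frac{\epsilon}{2\ell^2}\left(1-C\frac{\ln\ell}{\ell}\right). \tag{1.5}$$

Eqs. (1.4) and (1.5) are the main result.

Sec. 2 explains these scales in the qubit model. Sec. 3 proves Eq. (1.2), and Sec. 4 proves Eqs. (1.3)–(1.5). Sec. 5 discusses the consequences. Throughout, $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

## 2. Gravitating qubits and the sum rule

This section is motivation only. In Ref. [1], two particles of mass $m$ occupy parallel double wells of size $L$ at distance $d$, and

$$H=\frac{\hbar\omega}{2}(\sigma_z\otimes I+I\otimes\sigma_z)-\hbar\mho\,\sigma_x\otimes\sigma_x,\qquad \hbar\mho=\frac{Gm^2}{2}\left(\frac1d-\frac1{\sqrt{d^2+L^2}}\right). \tag{2.1}$$

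The parameters are not independent. The position matrix element is $L/2$, so the Thomas-Reiche-Kuhn sum rule requires $\omega\le2\hbar/(mL^2)$. Since $\hbar\mho\le Gm^2L^2/4d^3$, we find $\mho\omega\le Gm/2d^3$. The size of the cat has dropped out.

For $w=\beta\hbar\omega\gg1$ and $\beta\hbar\mho\ll1$, the thermal concurrence is approximately $\mho/\omega-2e^{-w}$, if this is positive. By the constraint, it is at most $\epsilon/8w^2-2e^{-w}$. The maximum lies at $w\simeq\ell$ and is of order $\epsilon/\ell^2$.

This estimate does not extend directly to real bodies. They have many thermally populated transitions, and perturbation theory in $\beta V$ fails for large cats.

## 3. Removing the two-level approximation

### 3.1 The Hamiltonian

Body $A$ consists of particles of masses $m_a$ at positions $\mathbf x_a$, confined by Dirichlet walls to a bounded region of $x_3\ge d/2$. Body $B$ is confined likewise to $y_3\le-d/2$. The regions may be of any size and the particles may have any statistics. We take $H=H_A+H_B+V$, with

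$$H_A=\sum_a\frac{\mathbf p_a^2}{2m_a}+U_A(\mathbf x_1,\mathbf x_2,\dots),\qquad V=-G\sum_{a,b}\frac{m_am_b}{|\mathbf x_a-\mathbf y_b|}, \tag{3.1}$$

and similarly for $H_B$.

The real function $U_A$ contains the trap and all internal forces, including self-gravity. We assume that it is locally integrable and that its negative part is infinitesimally form-bounded by the kinetic energy. This admits Coulomb singularities, and implies $\mathrm{Tr}\,e^{-tH_A}<\infty$ for $t>0$. Coordinates that do not enter $V$, such as those of a local heat bath, may be added provided this trace stays finite. They do not count towards $M_A=\sum_am_a$.

For a smooth real function $\varphi$, let $f=\sum_am_a\varphi(\mathbf x_a)$. As quadratic forms,

$$[f,[H_A,f]]=\hbar^2\sum_am_a|\nabla\varphi(\mathbf x_a)|^2, \tag{3.2}$$

whatever $U_A$ may be. In an eigenbasis of $H_A$ this gives the sum rule

$$\sum_i(E_i-E_j)|f_{ij}|^2=\tfrac12\langle j|[f,[H_A,f]]|j\rangle. \tag{3.3}$$

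### 3.2 The Rabi frequency

Let $|g\rangle$ and $|e\rangle$ be a real ground state and a real excited state of each body, with a common splitting $\hbar\omega$. As in Ref. [1], the Rabi frequency is defined by $\hbar\mho=|\langle e,g|V|g,e\rangle|$.

Let $\mu_A$ be the ground-state mass density. For $j=g$, all terms in Eq. (3.3) are non-negative, so

$$|f_{eg}|^2\le\frac{\hbar}{2\omega}\int\mu_A|\nabla\varphi|^2 .$$

By the Riesz theorem there is a real vector field $\mathbf u_A$ such that, for all $\varphi$,

$$f_{eg}=\int\mu_A\,\mathbf u_A\cdot\nabla\varphi,\qquad \int\mu_A|\mathbf u_A|^2\le\frac{\hbar}{2\omega}. \tag{3.4}$$

Write $\mathbf P_A=\mu_A\mathbf u_A$, and similarly for $B$. Then

$$\hbar\mho=G\left|\int d^3x\,d^3y\;P_A^i(\mathbf x)P_B^j(\mathbf y)\,\partial_{x_i}\partial_{y_j}\frac1{|\mathbf x-\mathbf y|}\right|. \tag{3.5}$$

The matrix of derivatives has norm at most $2/d^3$, and $\int|\mathbf P_A|\le(M_A\hbar/2\omega)^{1/2}$. This gives the first bound in Eq. (1.2).

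The kernel is harmonic in each variable. Hence Eq. (3.5) is unchanged if we replace $\mathbf P_{A,B}$ by their averages $\bar{\mathbf P}_{A,B}$ over balls of radius $d/2$. These averages are supported in opposite half-spaces. The Cauchy-Schwarz inequality gives $\|\bar{\mathbf P}_A\|_2^2\le\varrho_A\hbar/2\omega$.

In Fourier space the kernel is $4\pi\Pi$, where $\Pi_{ij}=k_ik_j/k^2$ is an orthogonal projector. The two fields are orthogonal, so

$$|\langle\bar{\mathbf P}_A,\Pi\bar{\mathbf P}_B\rangle|=|\langle\bar{\mathbf P}_A,(\Pi-\tfrac12)\bar{\mathbf P}_B\rangle|\le\tfrac12\|\bar{\mathbf P}_A\|_2\|\bar{\mathbf P}_B\|_2 .$$

This gives the second bound. Its geometric factor $2\pi$ is that of Ref. [13]. Eq. (3.4) is what extends it to arbitrary quantum transitions.

### 3.3 Saturation of the bounds

We use the Pöschl-Teller well. A coordinate $x=x_0+\lambda\theta$ of mass $M$ is given the Hamiltonian $(\hbar^2/M\lambda^2)\,h$, with

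$$h=-\frac12\partial_\theta^2+\frac{\alpha(\alpha-1)}{2\cos^2\theta},\qquad|\theta|<\frac\pi2,\quad\alpha\ge2. \tag{3.6}$$

The levels of $h$ are $(n+\alpha)^2/2$, so its gap is $w=\alpha+\frac12$. The lowest states are $\psi_0\propto\cos^\alpha\theta$ and $\psi_1=\sqrt{2w+1}\,\sin\theta\,\psi_0$. Since $\theta\sin\theta\ge\sin^2\theta$, we have $\theta_{01}^2\ge1/(2w+1)$. Thus one transition exhausts the sum rule as $\alpha\to\infty$.

Let each body be one particle, with such a well along each axis. The two cubes, of sides $\pi\lambda_A$ and $\pi\lambda_B$, face each other across the slab. Let $|0\rangle$ be the ground state and $|i\rangle$ the first excitation along axis $i$.

The product $\psi_0\psi_1$ is minus the derivative of a non-negative function that vanishes at the walls and has integral $\theta_{01}$. Integrating by parts therefore expresses the matrix elements as averages of $\partial_{x_i}\partial_{y_i}V$:

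$$\langle i,0|V|0,i\rangle=\langle i,i|V|0,0\rangle=\frac{GM_AM_B}{d^3}\lambda_A\lambda_B\theta_{01}^2\left[t_i+O\!\left(\frac{\lambda_A+\lambda_B}{d}\right)\right], \tag{3.7}$$

with $t=(-1,-1,2)$. Choose $M_A\lambda_A^2=M_B\lambda_B^2$ for resonance, and take $i=3$. As $\lambda_{A,B}\to0$ and $\alpha\to\infty$, we obtain $\mho\omega\to\Omega^2/4$.

For the second bound, let $\varphi=[x_1^2+x_2^2+(|x_3|+b)^2]^{-1/2}$, and let $\mathbf P_\pm$ be the restrictions of $\nabla\varphi$ to $\pm x_3>0$. Their sum is a gradient. Their difference is divergence-free, because $\varphi$ is even in $x_3$ and harmonic on each side. Hence $\Pi\mathbf P_-=\frac12(\mathbf P_++\mathbf P_-)$, and the projector inequality is an equality.

For $b\gg d$, these fields are approximated arbitrarily well in $L^2$ by their restrictions to large boxes in $|x_3|\ge d$. Fill each box with a cubic lattice of equal, distinguishable masses. Choose orthonormal coordinates for their displacements, the first along $\mathbf P_\pm$, and confine each coordinate by a well (3.6). The transition of the first coordinate has $\mathbf u\propto\mathbf P_\pm$ on the lattice. The second bound is approached as $\alpha\to\infty$ and the well widths, followed by the lattice spacing, tend to zero.

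## 4. Many-body description of thermal gravcats

We denote Schatten norms by $\|\cdot\|_p$. Besides Hölder's inequality, we use two standard results [16]:

- Golden-Thompson: $\mathrm{Tr}\,e^{-K+X}\le\mathrm{Tr}\,e^{-K}e^X$ for bounded Hermitian $X$.
- Araki-Lieb-Thirring: $\mathrm{Tr}(YXY)^p\le\mathrm{Tr}\,Y^pX^pY^p$ for $X,Y\ge0$ and $p\ge1$.

### 4.1 Modes of the interaction

For $f$ as in Sec. 3.1, let $\Gamma(f)=\beta[f,[H_A,f]]$, and similarly for $B$. By Eq. (3.2), this is a non-negative function of the positions.

We factorize the Newtonian kernel as in Ref. [4]:

$$\frac1{|\mathbf x-\mathbf y|}=\int\frac{d^2k}{2\pi k}\,e^{-k(x_3-y_3)}\cos[\mathbf k\cdot(\mathbf x-\mathbf y)].$$

Expanding the cosine gives two products for each $\mathbf k$. The factors belonging to $A$ are $e^{-kx_3}\cos\mathbf k\cdot\mathbf x$ and $e^{-kx_3}\sin\mathbf k\cdot\mathbf x$. Each has squared gradient $k^2e^{-2kx_3}\le k^2e^{-kd}$. The same bound holds for $B$.

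Replace the integral by a finite Riemann sum, sampling each cell where $k^2e^{-kd}$ is smallest. Divide the weight of each term between its two factors so that they obey the same bound. Then

$$\beta V=-\sum_{r=1}^Nf_r^Af_r^B,\qquad\Gamma(f_r^A),\ \Gamma(f_r^B)\le\gamma_r, \tag{4.1}$$

where

$$\sum_r\gamma_r\le2\hbar^2\beta^2G\sqrt{M_AM_B}\int_0^\infty k^2e^{-kd}\,dk=\epsilon. \tag{4.2}$$

The Riemann sums converge uniformly, so their Gibbs states converge in trace norm. Both $E_N$ and $\mathcal R$ are lower semicontinuous in that norm. It therefore suffices to prove the upper bounds for Eq. (4.1), uniformly in $N$.

### 4.2 Estimates that do not depend on the trap

Let $K$ be $\beta H_A$ plus any bounded real function of the positions, and let $\sigma=e^{-K}/\mathrm{Tr}\,e^{-K}$. For $\zeta\in\mathbb C$ and $0<t\le1$, we claim that

$$\|e^{\zeta f}\sigma^te^{-\zeta f}\|_{1/t}\le\left(\mathrm{Tr}\,\sigma\,e^{|\zeta|^2\Gamma(f)/2}\right)^t. \tag{4.3}$$

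The argument is of the Combes-Thomas and Davies type [17]. The imaginary part of $\zeta$ gives a unitary conjugation, so we may take $\zeta$ real. The quadratic form of $K_\zeta=e^{\zeta f}Ke^{-\zeta f}$ then has real part $K-\zeta^2\Gamma(f)/2$. Call the eigenvalues of this real part $e_1\le e_2\le\dots$.

On the $j$-th exterior power of the Hilbert space, the generator induced by $K_\zeta$ has real part at least $e_1+\dots+e_j$. Hence the product of the $j$ largest singular values of $e^{-tK_\zeta}$ is at most $e^{-t(e_1+\dots+e_j)}$, for every $j$. Domination of all such products implies domination of the sums of powers [16]. Thus $\|e^{-tK_\zeta}\|_{1/t}^{1/t}\le\mathrm{Tr}\,e^{-K+\zeta^2\Gamma(f)/2}$, and Golden-Thompson gives Eq. (4.3).

If $\Gamma(f)\le\gamma$, Cauchy's estimate on the circle $|\zeta|=(t\gamma)^{-1/2}$ yields

$$\|[f,\sigma^t]\|_{1/t}\le2\sqrt{t\gamma},\qquad\|[f,[f,\sigma^t]]\|_{1/t}\le4t\gamma. \tag{4.4}$$

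Let $p_i$ be the eigenvalues of $\sigma$ and $w_{ij}=\ln(p_j/p_i)$. Average the sum rule for $K$ with weights $p_j$, and pair the terms $(i,j)$ and $(j,i)$. This gives

$$\sum_{w_{ij}>0}p_j|f_{ij}|^2\,w_{ij}(1-e^{-w_{ij}})\le\gamma/2. \tag{4.5}$$

### 4.3 A classical mediator and its fluctuations

We apply a Hubbard-Stratonovich transformation and keep the static part of the auxiliary field exactly, as in Ref. [18]. The remaining part is controlled in the manner of Gaussian domination [19].

Write $\mathbf f^A=(f_1^A,\dots,f_N^A)$ and $\mathbf f=\mathbf f^A+\mathbf f^B$. For $\mathbf z\in\mathbb R^N$, define

$$K_A(\mathbf z)=\beta H_A+\tfrac12|\mathbf f^A|^2-\mathbf z\cdot\mathbf f^A,$$

with partition function $Z_A(\mathbf z)$ and Gibbs state $\sigma_A(\mathbf z)$, and similarly for $B$. The estimates of Sec. 4.2 hold for these states uniformly in $\mathbf z$. Moreover,

$$K_A(\mathbf z)+K_B(\mathbf z)=\beta H+\tfrac12|\mathbf f|^2-\mathbf z\cdot\mathbf f.$$

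Let $d\nu$ be the standard Gaussian measure multiplied by $Z_A(\mathbf z)Z_B(\mathbf z)/Z$. The Gaussian average of $e^{\mathbf z\cdot\mathbf f-|\mathbf f|^2/2}$ is one. Golden-Thompson therefore gives

$$\int d\nu\le1. \tag{4.6}$$

Next let $\boldsymbol\xi_0,\dots,\boldsymbol\xi_n$ be a standard $N$-component Brownian bridge at times $j/n$, with $\boldsymbol\xi_0=\boldsymbol\xi_n=0$. Let $\mathbb E$ denote its average. Define the ordered product

$$S_A(\zeta)=\prod_{j=0}^{n-1}e^{\zeta\boldsymbol\xi_j\cdot\mathbf f^A}\,\sigma_A^{1/n}\,e^{-\zeta\boldsymbol\xi_j\cdot\mathbf f^A},$$

and define $S_B(\zeta)$ with the same bridge. Then, in trace norm,

$$\rho=\lim_{n\to\infty}\int d\nu\;\mathbb E\,[S_A(1)\otimes S_B(1)]. \tag{4.7}$$

To prove this, set $K_0=K_A(0)+K_B(0)$. The operator $Z_AZ_B\,S_A(1)\otimes S_B(1)$ is the imaginary-time propagator of $K_0$, with $\mathbf f$ coupled to the source

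$$\mathbf z\,d\tau+\sum_{j=1}^n(\boldsymbol\xi_j-\boldsymbol\xi_{j-1})\,\delta_{j/n}.$$

Under the Gaussian average over $\mathbf z$ and the bridge, each component of the source has covariance

$$c_n=d\tau\,d\tau'+\frac1n\sum_j\delta_{j/n}\otimes\delta_{j/n}-\Big(\frac1n\sum_j\delta_{j/n}\Big)^{\otimes2}.$$

By Wick's theorem, the averaged Dyson series is

$$\sum_{m\ge0}\frac1{2^mm!}\int\prod_{i=1}^mc_n(d\tau_i,d\tau_i')\;\mathcal T\Big[e^{-K_0}\prod_{i=1}^m\mathbf f(\tau_i)\cdot\mathbf f(\tau_i')\Big].$$

Here $\mathcal T$ inserts the operators into $e^{-K_0}$ at the indicated times.

The integrand is trace-norm continuous in the times, because the $f_r$ commute. Its trace norm is at most $\mathrm{Tr}\,e^{-K_0}(\sum_r\|f_r\|^2)^m$. The measures $c_n$ have total variation at most 3 and converge weakly to $\delta(\tau-\tau')$. By dominated convergence, the series tends to the Dyson series of $e^{-K_0+|\mathbf f|^2/2}=e^{-\beta H}$. This proves Eq. (4.7).

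Hölder's inequality and Eq. (4.3) now give

$$\|S_A(\zeta)\|_1\|S_B(\zeta)\|_1\le\prod_j\left(\mathrm{Tr}\,(\sigma_A\otimes\sigma_B)\,e^{|\zeta|^2\boldsymbol\xi_j^TQ\boldsymbol\xi_j/2}\right)^{1/n},$$

where $\boldsymbol\xi^TQ\boldsymbol\xi=\Gamma(\boldsymbol\xi\cdot\mathbf f^A)+\Gamma(\boldsymbol\xi\cdot\mathbf f^B)$. At every configuration, $Q$ is a non-negative matrix of trace at most $2\epsilon$.

Each component of $\boldsymbol\xi_j$ has variance at most $1/4$. The average of the exponential is thus at most $\det(1-|\zeta|^2Q/4)^{-1/2}$. We use $\det(1-X)\ge1-\mathrm{Tr}X$, and Hölder's inequality for $\mathbb E$, to obtain

$$\mathbb E\,\|S_A(\zeta)\|_1\|S_B(\zeta)\|_1\le(1-|\zeta|^2\epsilon/2)^{-1/2},\qquad|\zeta|^2\epsilon<2. \tag{4.8}$$

Transposing $S_B$ preserves its trace norm. Hence Eqs. (4.6)–(4.8) prove Eq. (1.3). They bound, in fact, the greatest cross norm [20] of the approximants in Eq. (4.7).

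### 4.4 Expansion about a separable state

Fix a witness and write $W[X]=\mathrm{Tr}\,WX$. For Hermitian $X$, the operator $\mathrm{Tr}_A[(W-\frac12)(X\otimes I)]$ is Hermitian, with norm at most $\frac12\|X\|_1$. Splitting a general $X$ into two Hermitian parts, we find

$$|W[X\otimes X']|\le\tfrac32\|X\|_1\|X'\|_1,\qquad|W[X\otimes X']|\le\kappa\|X\|_1\|X'\|_1\ \text{ if }\mathrm{Tr}X=0, \tag{4.9}$$

with $\kappa=1$.

The negativity $\frac12(\|\rho^{T_B}\|_1-1)$ is the supremum of $-W[\rho]$ over the witnesses $W=\mathcal Q^{T_B}$, with $\mathcal Q$ a finite-rank projector. For these we may take $\kappa=\frac12$, because $\|\mathcal Q-\frac12\|=\frac12$. Since $E_N$ is at most twice the negativity, both cases of Eq. (1.4) follow from

$$-W[\rho]\le\frac{\epsilon}{2\ell^2}\left(\kappa+C\frac{\ln\ell}\ell\right). \tag{4.10}$$

We prove this for sufficiently small $\epsilon$.

The function $\mathbb E\,W[S_A(\zeta)\otimes S_B(\zeta)]$ is entire and even. By Eq. (4.8), its modulus is at most 3 for $|\zeta|^2\le1/\epsilon$. Its Taylor coefficient of order $2m$ is therefore at most $3\epsilon^m$, uniformly in $n$ and $\mathbf z$. We keep the orders zero and two, and let $n\to\infty$. The covariance of the bridge increments tends to $\delta(\tau-\tau')-1$, so

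$$W[\rho]=\int d\nu\,\Big(q+W[Y_A\otimes\sigma_B]+W[\sigma_A\otimes Y_B]+W[\Xi]\Big)+O(\epsilon^2). \tag{4.11}$$

Here $q=W[\sigma_A\otimes\sigma_B]\ge0$, and

$$Y_A=\frac12\sum_r\int_{s,u\ge0,\ s+u\le1}ds\,du\;\sigma_A^s\,[f_r^A,[f_r^A,\sigma_A^{1-s-u}]]\,\sigma_A^u,$$

$$\Xi=\sum_r\int_0^1d\tau\,F_r^A(\tau)\otimes F_r^B(\tau),\qquad F(\tau)=\sigma^\tau f\sigma^{1-\tau}-\int_0^1dt\,\sigma^tf\sigma^{1-t}.$$

The operator $F(\tau)$ is traceless. It is an average of operators $\pm\sigma^s[f,\sigma^t]\sigma^u$ with $s+t+u=1$. Eq. (4.4) thus gives $\|F_r(\tau)\|_1\le2\sqrt{\gamma_r}$, and also $\|Y_{A,B}\|_1\le\epsilon/3$.

The integrand in Eq. (4.11) is consequently at least $q-5\epsilon$. It can be negative only where

$$q\le5\epsilon, \tag{4.12}$$

and we fix such a $\mathbf z$ from now on.

### 4.5 The sharp coefficient

Write $\sigma=\sigma_A$ and $P=\mathrm{Tr}_B[W(I\otimes\sigma_B)]$. Then $0\le P\le1$ and $\mathrm{Tr}\,P\sigma=q$. For $0<s\le\frac12$, Araki-Lieb-Thirring gives $\mathrm{Tr}(\sigma^sP\sigma^s)^{1/2s}\le q$, that is,

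$$\|P^{1/2}\sigma^s\|_{1/s}\le q^s. \tag{4.13}$$

For $s>\frac12$, this norm is at most $q^{1/2}$ by Hölder's inequality. Since $q\le e^{-\ell/2}$, we obtain, whenever $s+t+u=1$,

$$|\mathrm{Tr}\,P\sigma^sX\sigma^u|\le e^{-(s+u)\ell/4}\|X\|_{1/t}. \tag{4.14}$$

We estimate the contributions to Eq. (4.11) in turn, suppressing the mode index.

*The local terms.* By Eqs. (4.4) and (4.14), the region $s+u>\frac12$ contributes $O(\epsilon e^{-\ell/8})$ to $\mathrm{Tr}\,PY_A$.

Elsewhere, set $\delta=4\ln\ell/\ell$ and write $\sigma^t=\sigma^\delta\sigma^{t-2\delta}\sigma^\delta$. Expand the double commutator by the Leibniz rule. The term $2[f,\sigma^\delta]\sigma^{t-2\delta}[f,\sigma^\delta]$ has $\|\cdot\|_{1/t}$-norm at most $8\delta\gamma$. Every other term retains an outer factor $\sigma^\delta$, which supplies an extra $e^{-\delta\ell/4}=1/\ell$ in Eq. (4.14).

The integrand is thus at most $C\gamma\delta\,e^{-(s+u)\ell/4}$. Integrating and summing over modes,

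$$|W[Y_A\otimes\sigma_B]|\le C\epsilon\ln\ell/\ell^3. \tag{4.15}$$

The same holds for $Y_B$.

*High frequencies.* In the eigenbasis of $\sigma$,

$$F_{ij}(\tau)=p_jf_{ij}\,h_\tau(w_{ij}),\qquad h_\tau(w)=e^{-\tau w}-\frac{1-e^{-w}}w,$$

and $F(\tau)^\dagger=F(1-\tau)$. Set $\Lambda=\ell-12\ln\ell$. Let $\chi(w)$ equal 1 for $|w|\le\Lambda$, vanish for $|w|\ge\Lambda+1$, and be linear in between. Split $F=F^<+F^>$ by multiplying its entries by $\chi(w_{ij})$ and $1-\chi(w_{ij})$.

The entries of $F^>$ with $w_{ij}>0$ form an operator $X\sigma^{1/2}$, whose trace norm is at most $\|X\|_2$. For $w\ge\Lambda$ we have $|h_\tau(w)|\le e^{-\tau\Lambda}+1/\Lambda$, so Eq. (4.5) bounds $\|X\|_2$. The other entries follow by taking adjoints. Hence

$$\|F^>(\tau)\|_1\le\left[\frac\gamma{2\Lambda(1-e^{-\Lambda})}\right]^{1/2}\left(e^{-\tau\Lambda}+e^{-(1-\tau)\Lambda}+\frac2\Lambda\right).$$

The square of the last factor has integral $\Lambda^{-1}+O(\Lambda^{-2})$ over $\tau$. Since $F^>$ is traceless, Eq. (4.9) gives

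$$\Big|\sum_r\int_0^1d\tau\,W[F_r^{A>}\otimes F_r^{B>}]\Big|\le\frac{\kappa\,\epsilon}{2\Lambda^2}\left(1+\frac C\Lambda\right). \tag{4.16}$$

*Low frequencies.* It remains to bound the three terms of $\Xi$ that contain a factor $F^<$. For either part of $F$, define $J$ by dividing its entries by $\sqrt{p_i}+\sqrt{p_j}$. That part then equals $J\sigma^{1/2}+\sigma^{1/2}J$, and $J(\tau)^\dagger=J(1-\tau)$. For $w>0$ we have $h_\tau^2\le(1-e^{-w})^2\le w(1-e^{-w})$. Eq. (4.5) therefore gives $\|J\|_2^2\le\gamma$.

For the low-frequency part, $J^<=\sigma^{1/4}D$, where

$$D_{ij}=\eta(w_{ij})\,[f,\sigma^{1/4}]_{ij},\qquad \eta(w)=\chi(w)\,\frac{e^{w/4}h_\tau(w)}{(1+e^{-w/2})(1-e^{-w/4})}.$$

The fraction is analytic for $|\mathrm{Im}\,w|\le1$, because $h_\tau(0)=0$. It is bounded there by $Ce^{|w|/4}$, uniformly in $\tau$. Hence $\eta$ and $\eta'$ have $L^2$ norms at most $Ce^{\Lambda/4}$. It follows that $\eta(w)=\int\hat\eta(t)e^{itw}dt$ with $\int|\hat\eta|\le Ce^{\Lambda/4}$.

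Thus $D=\int dt\,\hat\eta(t)\,\sigma^{-it}[f,\sigma^{1/4}]\sigma^{it}$, and Eq. (4.4) gives $\|D\|_4\le Ce^{\Lambda/4}\sqrt\gamma$. With Eqs. (4.12) and (4.13),

$$\|P^{1/2}J^<\|_2\le C\sqrt\gamma\,(qe^\Lambda)^{1/4}\le C\sqrt\gamma\,\ell^{-3}. \tag{4.17}$$

These bounds also hold for the Hermitian and anti-Hermitian parts of $J$. It is therefore enough to consider

$$X=J\sigma_A^{1/2}+\sigma_A^{1/2}J,\qquad X'=J'\sigma_B^{1/2}+\sigma_B^{1/2}J',$$

with $J$ and $J'$ Hermitian, $\|J\|_2^2,\|J'\|_2^2\le\gamma$, and $J$ obeying Eq. (4.17). Completing squares,

$$\pm X\le X_+=\sqrt\gamma\,\sigma_A+\frac{J^2}{\sqrt\gamma},\qquad\pm X'\le X_+'=\sqrt\gamma\,\ell^3\sigma_B+\frac{J'^2}{\sqrt\gamma\,\ell^3}.$$

The operators $X_+\otimes X_+'\pm X\otimes X'$ are sums of products of positive operators, because they equal

$$\tfrac12(X_++X)\otimes(X_+'\pm X')+\tfrac12(X_+-X)\otimes(X_+'\mp X').$$

Since $W$ is non-negative on such products,

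$$|W[X\otimes X']|\le W[X_+\otimes X_+']\le\gamma\ell^3q+2\gamma\ell^{-3}+\ell^3\,\mathrm{Tr}\,PJ^2\le C\gamma\ell^{-3}. \tag{4.18}$$

The roles of $A$ and $B$ can be exchanged. The three terms together are therefore $O(\epsilon/\ell^3)$.

Insert Eqs. (4.15), (4.16) and (4.18) into Eq. (4.11). Using Eq. (4.6) and $\Lambda^{-2}=\ell^{-2}[1+O(\ln\ell/\ell)]$, we obtain Eq. (4.10). This proves Eq. (1.4).

### 4.6 Optimal traps

Take the two cubes of Sec. 3.3, with centres $\mathbf x_0,\mathbf y_0$ and with

$$\lambda_{A,B}=\hbar\sqrt{\beta/M_{A,B}},\qquad w=\ell+3\ln\ell.$$

Add $-V(\mathbf x,\mathbf y_0)$ and $-V(\mathbf x_0,\mathbf y)$ to the respective traps. Up to a constant, $\beta H$ is then the sum of six copies of $h$ and of $\beta\tilde V$, where

$$\tilde V=V(\mathbf x,\mathbf y)-V(\mathbf x,\mathbf y_0)-V(\mathbf x_0,\mathbf y)+V(\mathbf x_0,\mathbf y_0).$$

The mixed Hessian of $V$ has norm at most $2GM_AM_B/d^3$. Also $\beta\lambda_A\lambda_BGM_AM_B/d^3=\epsilon/4$. Hence $\beta\|\tilde V\|\le4\epsilon$, and first-order perturbation theory for $\rho$ has a trace-norm error $O(\epsilon^2)$.

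Since $e^{-w}=\epsilon/\ell^3$, the populations of $|0,i\rangle$ and $|i,0\rangle$ are $O(\epsilon/\ell^3)$. The coherences are

$$c_i=\langle i,i|\rho|0,0\rangle=-\frac{\beta\langle i,i|V|0,0\rangle}{2w}\,[1+O(\epsilon)]+O(\epsilon^2).$$

Eq. (3.7), with $\lambda_{A,B}\le d/\ell$ and $\sum_i|t_i|=4$, gives

$$\sum_i|c_i|\ge\frac{\epsilon}{4w^2}\left(1-\frac C\ell\right).$$

Choose the signs of the states $|i\rangle$ of $B$ so that $c_i>0$. Let $\mathcal Q$ project onto the three vectors $(|0,i\rangle-|i,0\rangle)/\sqrt2$. Then

$$-\mathrm{Tr}\,\mathcal Q^{T_B}\rho=\sum_ic_i-O(\epsilon/\ell^3).$$

This is a lower bound on the negativity. Moreover, $\mathcal Q$ lies within the antisymmetric subspace, so its expectation in a product state is at most $\frac12$. Thus $2\mathcal Q^{T_B}$ is a witness. Both $\mathcal R$ and $e^{E_N}-1$ are at least $2\sum_ic_i-O(\epsilon/\ell^3)$, which proves Eq. (1.5).

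## 5. Discussion: Physical implications

### 5.1 What equilibrium experiments can reach

The temperature scale for substantial equilibrium entanglement is $\hbar\Omega/k_B$, however large the interaction energy is. For the example of Ref. [1], $m=10^{11}$ amu and $d=1\,\mu$m, this scale is $1.6\times10^{-15}$ K. At 1 nK, Eq. (1.3) gives $E_N<7\times10^{-13}$.

Large cats, condensates, critical points and strong coupling to local baths all fall under this bound. To leading order, the optimum is reached by two nearly harmonic single wells of frequency about $\ell k_BT/\hbar$. Eq. (1.5) also shows that no trap-independent temperature makes the state exactly separable.

For extended bodies, only the matter near the gap is important. Suppose that, in every allowed configuration, the mass of each body within distance $t$ of the mid-plane is at most $\varrho\mathcal At$, where $\mathcal A$ is an area. Then

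$$\sum_am_ae^{-2kx_{a3}}\le\varrho\mathcal A\,e^{-kd}\left(\frac d2+\frac1{2k}\right).$$

Inserting this in Sec. 4.1 shows that Eqs. (1.3) and (1.4) hold with $\Omega^2=3G\varrho\mathcal A/d^2$.

### 5.2 Comparison with the qubit and two-mode models

In Ref. [1], the Rabi frequency grows quadratically with mass for single particles, but only linearly for BECs. Eq. (1.2) shows that no system improves on linear growth at fixed $\omega$ and $d$. The quadratic gain must be paid for by a smaller tunneling frequency.

Ignoring this constraint can change predictions drastically. One example in Ref. [6] takes $m=10^{-7}$ kg, $d=0.3$ mm, $\hbar\mho/k_B\simeq17$ K and $\hbar\omega/k_B=0.015$ K. The qubit model then has a concurrence above $0.99$ at $1\,\mu$K and stays entangled up to about 2.5 K. These parameters exceed Eq. (1.2) by a factor of order $10^{28}$. For any Hamiltonian (3.1) with these masses and this gap, Eq. (1.3) gives $E_N<2\times10^{-17}$ at $1\,\mu$K.

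### 5.3 Scope and open issues

Eqs. (1.3)–(1.5) concern Gibbs states. They do not restrict entanglement generated from prepared superpositions, for which the limits of Refs. [3, 4] are the relevant ones. Like Ref. [1], we treat the Newtonian potential as an operator on the matter Hilbert space, and we draw no conclusion about gravitons.

We have not evaluated $C$ or $\epsilon_0$. The numerical bounds on entanglement above use only the explicit Eq. (1.3). The optimal entanglement for $\epsilon$ of order one or larger remains open.
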